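\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rel}{Rel}

\title{The special McKay correspondence for divisors\\ and abelian subgroups of $\GL_3(\CC)$}
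\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite abelian subgroup $G \subset \SL_3(\CC)$, Reid's recipe attaches to each compact divisor of the $G$-Hilbert scheme a relation between tautological line bundles, whose second Chern class is dual to that divisor. We determine what becomes of this for every small finite abelian subgroup of $\GL_3(\CC)$. Reid's relation holds exactly for the divisors along which some holomorphic $3$-form does not vanish. The classes dual to these divisors form a basis for the second Chern classes of all tautological relations. We also show that the marking of a divisor is the socle of its general cluster, twisted by the character of $xyz$, if and only if the divisor has multiplicity one in the fibre over the origin. Ito, Sato and Sato proved a statement of this kind for terminal quotients and conjectured an extension to all cyclic groups. We give cyclic groups for which it fails by an arbitrarily large margin.
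\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite subgroup $G\subset \SL_2(\CC)$, the McKay correspondence matches nontrivial irreducible representations with exceptional curves in the minimal resolution of $\CC^2/G$. Gonzalez-Sprinberg and Verdier \cite{GSV} explained the matching by Chern classes: each representation defines a tautological bundle, whose first Chern class is dual to one curve. For subgroups of $\GL_2(\CC)$ there are too many representations, and Wunram \cite{Wu} restored the bijection by singling out the \emph{special} ones. Ishii \cite{Is} described this special McKay correspondence in terms of the $G$-Hilbert scheme.

In dimension three, the $G$-Hilbert scheme of a subgroup of $\SL_3(\CC)$ is a crepant resolution \cite{Na,BKR}. For abelian $G$, Reid \cite{Re} marked its compact torus-invariant curves and divisors with characters. Craw \cite{Cr} proved that each compact divisor gives a relation between tautological line bundles, and that the second Chern classes of these relations are dual to the divisors. The characters marking a divisor are those in the socle of its general cluster \cite[Lemma 9.1]{CI}. The recipe was lifted to derived categories in \cite{CL,CCL}; see \cite{CLY} for recent work on non-abelian subgroups of $\SL_3(\CC)$.

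It is natural to ask for a theory for $G\subset \GL_3(\CC)$ which extends Reid's recipe as Wunram's theorem extends the classical correspondence. The methods above do not provide one. The $G$-Hilbert scheme can now be singular and far from crepant, and it can have more compact divisors than $G$ has characters. K\k{e}dzierski \cite{Ke} computed its fan for the terminal quotients $\frac1r(1,a,r-a)$, and Kaijima \cite{Ka} treated the remaining canonical ones. Using K\k{e}dzierski's fan, Ito, Sato and Sato \cite{ISS} constructed a marking for terminal quotients and proved that it is a twist of the socle. They conjectured that a similar correspondence, with the marking determined by the exceptional curves, holds for every cyclic subgroup of $\GL_3(\CC)$.

In this paper we solve the problem for compact divisors and all small abelian groups, with no assumption on the singularity. We do not compute the fan. Instead we attach to each divisor a monoid with three generators, and read off everything from the position of one further element relative to that monoid.

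\subsection{Summary of results}
Let $G\subset \GL_3(\CC)$ be a finite abelian subgroup which is small, that is, contains no reflections. Choose coordinates $x,y,z$ in which it is diagonal, and let $\kappa$ be the character of $xyz$. Let $Y$ be the normalisation of the component of the $G$-Hilbert scheme that contains the free orbits. Each $\chi\in G^\vee$ defines a tautological line bundle $\cR_\chi$ on $Y$.

Let $D\subset Y$ be a compact prime divisor. Call two monomials \emph{tied} if their ratio is $G$-invariant and has neither a zero nor a pole along $D$. Up to permuting the variables, all ties are generated by \emph{basic ratios} of one of two types (Lemma \ref{lem:herzog}):
\begin{align*}
\text{(I)}&\qquad x^a:y^b,\quad z^c:x^iy^j;\\
\text{(II)}&\qquad x^{a+a'}:y^{b'}z^c,\quad y^{b+b'}:z^{c'}x^a,\quad z^{c+c'}:x^{a'}y^b .
\end{align*}
Write $\rho_1,\rho_2$, or $\rho_1,\rho_2,\rho_3$, for the characters of these monomials. In type (I) we \emph{mark} $D$ with $\psi_1=\rho_1\rho_2$. In type (II) we mark it with the characters $\psi_1,\psi_2$ of $x^{a+a'}y^b$ and $x^{a'}y^{b+b'}$. Put
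\[
\xi_D=\sum_i\rho_i-\sum_j\psi_j\in \ZZ[G^\vee].
\]
As in \cite{Re}, a compact invariant curve is marked with the character of the two coprime monomials whose ratio is its toric coordinate.

Let $\Rel\subset \ZZ[G^\vee]$ be the group of \emph{relations}, consisting of those $\xi=\sum n_\chi\chi$ for which $\bigotimes\cR_\chi^{\otimes n_\chi}$ is trivial. The second Chern class of the virtual bundle $\sum n_\chi\cR_\chi$ defines a homomorphism $c_2\colon\Rel\to H^4(Y,\ZZ)$.

\begin{defn}
A prime divisor over $\CC^3/G$ with centre the origin is \emph{special} if some holomorphic $3$-form on the smooth locus of $\CC^3/G$ has order zero along it.
\end{defn}

In dimension two, the same definition selects the exceptional curves of the minimal resolution. For $G\subset\SL_3(\CC)$ it selects the crepant divisors over the origin. More generally, if $\CC^3/G$ has a toric resolution with nef canonical bundle, then it selects the compact divisors of that resolution (Corollary \ref{cor:minimal}).

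\begin{theorem}[Special McKay correspondence]\label{thm:main}
Let $G\subset\GL_3(\CC)$ be a small finite abelian subgroup. Every special divisor appears on $Y$. Moreover, for compact prime divisors $D,D'\subset Y$:
\begin{enumerate}
\item $\xi_D$ is a relation if and only if $D$ is special.
\item If $D$ is special, then $c_2(\xi_D)\cdot D'$ is $1$ for $D'=D$ and $0$ otherwise.
\item If $D$ is not special, then $c_2(\xi)\cdot D=0$ for every $\xi\in\Rel$.
\item A character marking a special divisor is nontrivial. It marks no other special divisor and no curve.
\end{enumerate}
In particular, the classes $c_2(\xi_D)$ for special $D$ form a $\ZZ$-basis of $c_2(\Rel)$.
\end{theorem}

For the characters in (4) we also show that the tautological Koszul complex has a single homology sheaf, which is a line bundle on a divisor (Proposition \ref{prop:koszul}).

A character is \emph{essential} for $D$ if it occurs in the socle of the cluster at a general point of $D$. Our second result concerns the conjecture of Ito, Sato and Sato.

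\begin{theorem}\label{thm:essential}
Let $G$ be as above and let $D\subset Y$ be a compact prime divisor. Then
\begin{equation}\label{eq:iss}
\{\text{characters marking }D\}=\{\kappa\chi \mid \chi\text{ is essential for }D\}
\end{equation}
if and only if the scheme-theoretic fibre of $Y\to\CC^3/G$ over the origin has multiplicity one along $D$.

For $n\ge3$ and $G=\frac1{n^2}(1,1-n,-n)$ there is a divisor $D\cong\PP^2$ with $2n-3$ essential characters, although its three invariant curves are all marked by the same character.
\end{theorem}

Thus \eqref{eq:iss} fails for cyclic groups in general. It cannot be rescued by any other marking that gives a bounded number of characters to each trivalent vertex of the fan.

Both criteria concern a single triangle. Let $w$ be the primitive vector of $D$, let $M$ be the lattice of invariant Laurent monomials, and put $T_w=\{m\in\RR^3_{\ge0}\mid w(m)=1\}$. Then:
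\[
\begin{array}{|c|c|c|}
\hline
\text{Points of $M$ in }T_w & \xi_D\text{ is a relation} & \eqref{eq:iss}\text{ holds}\\ \hline
\text{some in the interior} & \text{yes} & \text{yes}\\ \hline
\text{some, all on the boundary} & \text{no} & \text{yes}\\ \hline
\text{none} & \text{no} & \text{no}\\ \hline
\end{array}
\]
All three rows occur for $G=\frac1{13}(1,3,5)$, see Section \ref{sec:examples}.

For $G\subset\SL_3(\CC)$ only the first row occurs. By Theorem \ref{thm:essential} and \cite[Lemma 9.1]{CI} our marking is then Reid's, and we recover Craw's basis of $H^4(Y,\ZZ)$. Our results cover the part of the recipe that concerns divisors. We do not determine the span of the tautological classes in $H^2(Y,\ZZ)$, and we do not treat non-abelian groups.

\section{Preliminaries}

\subsection{The toric variety $Y$}\label{sec:toric}
Let $S=\CC[x,y,z]$. We identify Laurent monomials with their exponents in $\ZZ^3$, so that $G^\vee=\ZZ^3/M$. For $v\in\ZZ^3$ we write $v=v^+-v^-$ with $v^\pm\in\NN^3$ coprime. Let $N\subset\RR^3$ be the lattice dual to $M$, and let $e_1,e_2,e_3$ be the standard basis of $\RR^3$.

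For $w\in\RR^3_{\ge0}$ and $\chi\in G^\vee$, let $f_\chi(w)$ be the least value of $w$ on a monomial of character $\chi$. The monomials attaining it are \emph{$w$-minimal}, and we denote the set of them by $F_\chi(w)$. A divisor of a $w$-minimal monomial is $w$-minimal.

We use the following standard description \cite{Na,CMT}. The variety $Y$ is toric with lattice $N$. Its fan $\Sigma$ is the coarsest subdivision of $\RR^3_{\ge0}$ on which all $f_\chi$ are linear. If $w$ is interior to a maximal cone, then each $F_\chi(w)$ is a single monomial. This monomial generates $\cR_\chi$ on the corresponding chart. These $|G|$ monomials form a basis of $S/I$, where $I$ is the monomial ideal of the cluster at the fixed point.

The compact prime divisors are the $D_w$, where $w\in N$ is the primitive vector of a ray of $\Sigma$ in the open octant. The variety $Y$ retracts onto the fibre over the origin, so pairing with these divisors identifies $H^4(Y,\ZZ)$ with the free abelian group dual to them. The multiplicity of the fibre along $D_w$ is the least value of $w$ on a nonconstant invariant monomial.

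Let $\tau_1,\tau_2,\tau_3$ be the characters of $x,y,z$. Multiplication by the $i$-th variable is a map $\cR_\chi\to\cR_{\chi\tau_i}$ which vanishes along $D_w$ to order
\begin{equation}\label{eq:order}
f_\chi(w)+w_i-f_{\chi\tau_i}(w).
\end{equation}
Hence $\chi$ is essential for $D_w$ if and only if \eqref{eq:order} is positive for $i=1,2,3$.

\subsection{Relations and second Chern classes}\label{sec:chern}
A toric line bundle is trivial if and only if its support function is linear. As $G$ is small, any two of the $\tau_i$ generate $G^\vee$, so $f_\chi(e_i)=0$ for all $\chi$ and $i$. Therefore
\begin{equation}\label{eq:rel}
\sum n_\chi\chi\in\Rel\quad\Longleftrightarrow\quad\sum n_\chi f_\chi=0 .
\end{equation}

Let $D_w$ be compact and put $L=M\cap w^\perp$. The restriction of $\cR_\chi$ to $D_w$ is globally generated, and its polygon is the convex hull of $F_\chi(w)$. Measure areas so that $L$ has covolume one. Then $\cR_\chi^2\cdot D_w=2\Area F_\chi(w)$ by \cite[\S13.4]{CLS}.

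Orient $L_\RR$. For a lattice polygon $F$ and a primitive $v\in L$, let $\ell_v(F)$ be the lattice length of the anticlockwise edge of $F$ in direction $v$. A segment is regarded as having two opposite edges. Each $\ell_v$ is additive for Minkowski sums, so a relation $\xi=\sum n_\chi\chi$ satisfies
\begin{equation}\label{eq:edges}
\sum n_\chi\,\ell_v(F_\chi(w))=0\qquad\text{for all }v .
\end{equation}
Since $c_2=-\mathrm{ch}_2$ when $c_1=0$, Pick's formula and \eqref{eq:edges} give
\begin{equation}\label{eq:c2}
c_2(\xi)\cdot D_w=-\sum n_\chi\Area F_\chi(w)=-\sum n_\chi\bigl(|F_\chi(w)|-1\bigr).
\end{equation}

\subsection{Special divisors}

\begin{lemma}\label{lem:forms}
The special divisors are the toric divisors whose primitive vector $w\in N\cap\RR^3_{>0}$ takes the value $1$ on some invariant monomial divisible by $xyz$.
\end{lemma}

\begin{proof}
The holomorphic $3$-forms are spanned by the forms $m\,\frac{dx\wedge dy\wedge dz}{xyz}$, where $m$ is an invariant monomial divisible by $xyz$. Such a form has order $w(m)-1$ along the toric divisor of $w$, and the order of a linear combination is the least order of its terms. This proves the claim for toric divisors. It also shows that all these forms are regular on any smooth toric resolution. A divisor exceptional over a smooth variety has positive discrepancy, so every form vanishes along it. In particular, no non-toric divisor is special.
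\end{proof}

\begin{corollary}\label{cor:minimal}
If $Z\to\CC^3/G$ is a toric resolution with $K_Z$ nef, then the special divisors are the compact prime divisors of $Z$.
\end{corollary}

\begin{proof}
A nef toric line bundle is globally generated, so the compact divisors of $Z$ are special. We have just seen that divisors exceptional over $Z$ are not.
\end{proof}

\section{The monoid of a divisor}\label{sec:monoid}

Fix a primitive vector $w\in N\cap\RR^3_{>0}$, not necessarily on a ray of $\Sigma$. Put
\[
L=M\cap w^\perp,\qquad \Lambda=\ZZ^3/L,\qquad Q=\text{the image of $\NN^3$ in $\Lambda$}.
\]
Two monomials are tied, written $u\sim u'$, if they have the same image in $Q$. Let $F_q$ be the set of monomials with image $q$. Let $\epsilon_1,\epsilon_2,\epsilon_3\in Q$ be the images of $x,y,z$, and let $\epsilon$ be their sum. We write $q\le q'$ if $q'-q\in Q$.

Let $\delta\in\Lambda$ be the image of any $m\in M$ with $w(m)=1$. Then $\Lambda/\ZZ\delta=G^\vee$, and we write $[q]$ for the character of $q$. By Section \ref{sec:toric} and Lemma \ref{lem:forms},
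\begin{equation}\label{eq:dictionary}
w\text{ has multiplicity one}\iff\delta\in Q,\qquad\quad w\text{ is special}\iff\delta-\epsilon\in Q .
\end{equation}

\subsection{Basic ratios}
A \emph{move} along a ratio $u:u'$ replaces a factor $u$ of a monomial by $u'$, or conversely. The next lemma is Herzog's theorem \cite{He} on monomial space curves. We include the proof because $\Lambda$ may have torsion.

\begin{lemma}\label{lem:herzog}
After permuting the variables, there are ratios of tied monomials, of type \textup{(I)} or \textup{(II)}, whose moves connect every $F_q$. All exponents other than $i,j$ are positive, and $0\le i<a$, $j\ge0$.
\end{lemma}

\begin{proof}
Let $x^A$ be the least power of $x$ that is tied to another monomial. By minimality, no such other monomial is divisible by $x$. Define $y^B$ and $z^C$ likewise.

Suppose that one of $x^A,y^B,z^C$ is tied to a power of another variable. Choose such a tie of least $w$-weight, say $x^A\sim y^n$. Then $n\ge B$. If $n>B$, write $y^B\sim x^kz^l$. Then $x^A\sim x^ky^{n-B}z^l$ forces $k=0$, contrary to our choice. So $x^A\sim y^B$, and $(A,-B,0)$ generates the vectors of $L$ with last coordinate zero. Put $a=A$ and $b=B$. Let $c>0$ generate the group of last coordinates of $L$, and choose $(-i,-j,c)\in L$ with $0\le i<a$. Minimality of $A$ gives $j\ge0$. Every monomial can be moved to one with $z$-exponent less than $c$. Two tied monomials of this kind differ by a multiple of $(a,-b,0)$. This is type (I).

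Otherwise $x^A\sim y^{b'}z^c$, $y^B\sim z^{c'}x^a$ and $z^C\sim x^{a'}y^b$ with all exponents positive. If $b'\ge B$, then $x^A\sim x^ay^{b'-B}z^{c+c'}$, which is impossible. By symmetry $a,a'<A$, $b,b'<B$ and $c,c'<C$. The first two ties give $x^{A-a}y^{B-b'}\sim z^{c+c'}$, so $c+c'\ge C$. Similarly $a+a'\ge A$ and $b+b'\ge B$. The vector $(a+a'-A,\,b+b'-B,\,c+c'-C)$ is nonnegative and lies in $L\subset w^\perp$, so it is zero. Thus the ratios have type (II).

Finally, in this case take tied monomials of least weight that are not connected by moves. They are coprime, so one of them is a pure power, say $x^n$ with $n\ge A$. One move makes it divisible by $yz$. We can then cancel a common variable, contradicting minimality.
\end{proof}

Let $d_i\in Q$ be the degrees of the basic ratios, in the order listed. In type (I) put $s_1=d_1+d_2$. In type (II) put
\begin{equation}\label{eq:s}
s_1=d_3+a\epsilon_1=d_1+b\epsilon_2=d_2+c\epsilon_3,\qquad
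s_2=d_2+a'\epsilon_1=d_3+b'\epsilon_2=d_1+c'\epsilon_3 .
\end{equation}
Then $\rho_i=[d_i]$ and $\psi_j=[s_j]$. In type (I),
\begin{equation}\label{eq:cellI}
F_{s_1}\supset\{x^az^c,\ y^bz^c,\ x^{a+i}y^j,\ x^iy^{b+j}\}.
\end{equation}
In type (II), applying all possible moves shows that each $F_{d_i}$ has two elements, and that
\begin{equation}\label{eq:cellII}
F_{s_1}=\{x^{a+a'}y^b,\ y^{b+b'}z^c,\ z^{c+c'}x^a\},\qquad
F_{s_2}=\{x^{a'}y^{b+b'},\ y^{b'}z^{c+c'},\ z^{c'}x^{a+a'}\}.
\end{equation}
In both types, inspection gives
\begin{equation}\label{eq:ineq}
\sum_js_j=\sum_id_i,\qquad\quad 0\le s_j-d_i\le d_k\quad\text{for all $j$ and all }k\ne i .
\end{equation}

Put $p_j=s_j-\epsilon$. These are the pseudo-Frobenius elements of $Q$, in the following familiar sense.

\begin{lemma}\label{lem:frob}
The $p_j$ are the elements $p\in\Lambda\setminus Q$ with $p+\epsilon_i\in Q$ for all $i$. An element $g\in\Lambda$ lies outside $Q$ if and only if $g\le p_j$ for some $j$.
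\end{lemma}

\begin{proof}
By Lemma \ref{lem:herzog}, the binomials of the basic ratios generate the kernel of $S\to\CC[Q]$, which has height two. In type (I) the minimal free resolution is therefore the Koszul complex. In type (II) it is the Hilbert--Burch complex of
\[
\begin{pmatrix}x^a&y^b&z^c\\ y^{b'}&z^{c'}&x^{a'}\end{pmatrix}.
\]
So the degrees of $\Tor_2^S(\CC[Q],\CC)$ are the $s_j$. The variables act invertibly on $\CC[\Lambda]$, so this space equals $\Tor_3^S(\CC[\Lambda]/\CC[Q],\CC)$. The latter is the socle of $\CC[\Lambda]/\CC[Q]$ with degrees increased by $\epsilon$. This proves the first claim.

Every element of $\Lambda$ of large weight lies in $Q$, because a large triangle meets every coset of $L$ in its plane. Hence each $g\notin Q$ lies below a maximal element of $\Lambda\setminus Q$, and that element is some $p_j$. The converse is clear.
\end{proof}

\subsection{The Ap\'ery set}
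Put
\[
\Ap=\{q\in Q\mid q-k\delta\notin Q\text{ for all }k\ge1\}.
\]
The map $q\mapsto[q]$ is a bijection $\Ap\to G^\vee$, and $F_{[q]}(w)=F_q$ for $q\in\Ap$. If $0\le q'\le q$ and $q\in\Ap$, then $q'\in\Ap$.

\begin{lemma}\label{lem:apery}
\begin{enumerate}
\item The vector $w$ spans a ray of $\Sigma$ if and only if $d_i\in\Ap$ for at least two indices $i$. In that case every $s_j-d_i$ lies in $\Ap$.
\item The vector $w$ is special if and only if every $s_j$ lies in $\Ap$. In that case every $d_i$ lies in $\Ap$, and $w$ spans a ray of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $w$ spans a ray exactly when the differences of elements within the sets $F_q$, for $q\in\Ap$, span $w^\perp$. Each $F_q$ is connected by moves, and the $i$-th move occurs in it exactly when $d_i\le q$. Any two basic ratios are linearly independent. This gives the criterion, and the last assertion follows from \eqref{eq:ineq}.

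(2) If $\delta-\epsilon\in Q$, then $k\delta-\epsilon\in Q$ for all $k\ge1$. Hence $s_j-k\delta=p_j-(k\delta-\epsilon)$ is not in $Q$. If $\delta-\epsilon\notin Q$, then Lemma \ref{lem:frob} gives $s_j-\delta\in Q$ for some $j$. The rest follows from $d_i\le s_j$ and (1).
\end{proof}

\begin{remark}
The two monomials of a basic ratio span an edge of the polygon $F_{d_i}$. For the second ratio in type (I) this uses $i<a$. So if $w$ spans a ray, then at least two basic ratios are coordinates on invariant curves of $D_w$. They generate $L$, and therefore the curves in $D_w$ determine its marking.
\end{remark}

\section{The special McKay correspondence}

\subsection{Three convex regions}
In this subsection and the next, $w$ is special. Apart from the ray through $w$, the open octant is the union of three \emph{legs}, the relative interiors of the cones $\langle w,e_i\rangle$, and three open \emph{sectors}. We write $U_x$ for the sector spanned by $w,e_2,e_3$, and similarly $U_y$ and $U_z$.

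For $G\subset\SL_3(\CC)$, Craw \cite[Lemma 5.3]{Cr} used the convexity of the region on which a given monomial is minimal. Cautis, Craw and Logvinenko \cite[\S4]{CCL} grouped these regions according to the variables involved, and showed that a divisor is marked by $\chi$ at the point where the three regions of two-variable monomials meet. The next lemma extracts from that configuration an inequality which needs no Gorenstein hypothesis.

\begin{lemma}\label{lem:convex}
Let $g=(g_1,g_2,0)$ and $h=(h_1,0,h_3)$ lie in $F_\chi(w)$, and let $w'\in U_x$. If $u$ is a monomial of character $\chi$ with $w'(u)\le\min(w'(g),w'(h))$, then $u_1\ge\min(g_1,h_1)$.
\end{lemma}

\begin{proof}
Rescale so that $w'=w+\alpha e_2+\beta e_3$ with $\alpha,\beta>0$. Since $w(u)\ge w(g)=w(h)$, we have $\alpha u_2+\beta u_3\le\min(\alpha g_2,\beta h_3)$. Thus $(u_2,u_3)$ lies in the convex hull of $(0,0)$, $(g_2,0)$ and $(0,h_3)$. It follows that
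\[
w_2u_2+w_3u_3\le\max(w_2g_2,w_3h_3)=w(g)-w_1\min(g_1,h_1).
\]
Now use $w(u)\ge w(g)$ once more.
\end{proof}

\begin{proposition}\label{prop:sectors}
Let $w$ be special.
\begin{enumerate}
\item If $w'$ lies on the leg $\langle w,e_k\rangle$ and $\chi$ is one of the $\rho_i$ or $\psi_j$, then $F_\chi(w')$ consists of the elements of $F_\chi(w)$ not divisible by the $k$-th variable.
\item In type \textup{(I)}, the sets $F_\chi=F_\chi(w')$ satisfy
\[
\begin{array}{lll}
F_{\rho_1}=\{x^a\},& F_{\psi_1}=x^aF_{\rho_2}&\text{for }w'\in U_x,\\
F_{\rho_1}=\{y^b\},& F_{\psi_1}=y^bF_{\rho_2}&\text{for }w'\in U_y,\\
F_{\rho_2}=\{z^c\},& F_{\psi_1}=z^cF_{\rho_1}&\text{for }w'\in U_z.
\end{array}
\]
\item In type \textup{(II)}, for $w'\in U_x$ they satisfy
\[
F_{\rho_1}=\{x^{a+a'}\},\qquad F_{\psi_1}=x^aF_{\rho_3},\qquad F_{\psi_2}=x^{a'}F_{\rho_2},
\]
and cyclically for $U_y$ and $U_z$.
\end{enumerate}
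\end{proposition}

\begin{proof}
By Lemma \ref{lem:apery} we have $F_{\rho_i}(w)=F_{d_i}$ and $F_{\psi_j}(w)=F_{s_j}$. For each variable, each of these sets contains a monomial not divisible by it. This gives (1).

A $w$-minimal power of $x$ is the only $w'$-minimal monomial of its character when $w'\in U_x$. This gives the assertions about the $F_{\rho_i}$. Next, Lemma \ref{lem:convex} applied to \eqref{eq:cellI} or \eqref{eq:cellII} shows that every element of $F_{\psi_j}(w')$ is divisible by the stated power. Dividing by that power identifies $F_{\psi_j}(w')$ with the set of $w'$-minimal monomials of the quotient character. That character is the stated $\rho_i$, by the definition of the $s_j$.
\end{proof}

\subsection{The case of a special divisor}

\begin{proposition}\label{prop:special}
Let $D=D_w$ be special. Then $\xi_D\in\Rel$, and assertions \textup{(2)} and \textup{(4)} of Theorem \ref{thm:main} hold for $D$.
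\end{proposition}

\begin{proof}
By Proposition \ref{prop:sectors} we have $\sum f_{\rho_i}=\sum f_{\psi_j}$ on each sector, and hence everywhere by continuity. So $\xi_D\in\Rel$ by \eqref{eq:rel}.

We compute $c_2(\xi_D)\cdot D_{w'}$ by \eqref{eq:c2}. If $w'$ lies in a sector, then one of the polygons involved is a point and the others cancel in pairs. If $w'$ lies on a leg, then each is a point or a segment. Either way the result is zero.

Now let $w'=w$. In type (II) there are two sets of size three and three of size two, so the result is $2+2-1-1-1=1$. In type (I), the part of degree $s_1$ of the Koszul resolution of $\CC[Q]$ gives $|F_{s_1}|-|F_{d_1}|-|F_{d_2}|+1=1$. The left-hand side is $c_2(\xi_D)\cdot D$. This proves (2).

The character $\psi_j$ is nontrivial because $s_j$ is a nonzero element of $\Ap$. By \eqref{eq:cellI} and \eqref{eq:cellII}, the set $F_{\psi_j}(w)$ contains monomials with each of the supports $\{x,y\}$, $\{y,z\}$ and $\{x,z\}$. This fails for $F_{\psi_j}(w')$ whenever $w'$ lies in a sector, where all its elements share a variable, or on a leg, where they all omit one. So $\psi_j$ marks no other special divisor.

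Finally, let $w'$ be interior to the two-dimensional cone of a compact curve, and let $v$ generate the orthogonal of that cone in $M$. Some $F_\chi(w')$ has two elements, differing by a multiple of $v$. So $v^+$ and $v^-$ divide $w'$-minimal monomials. Hence the character $\rho$ marking the curve has $F_\rho(w')=\{v^+,v^-\}$, a pair of coprime nonconstant monomials. The set $F_{\psi_j}(w')$ is not of this form. In a sector its elements share a variable. On a leg they involve only two variables, and one element involves both.
\end{proof}

For $\psi\in G^\vee$, multiplication by the variables defines the tautological Koszul complex
\[
K_\psi\colon\quad \cR_{\psi\kappa^{-1}}\longrightarrow\bigoplus_i\cR_{\psi\kappa^{-1}\tau_i}\longrightarrow\bigoplus_i\cR_{\psi\tau_i^{-1}}\longrightarrow\cR_\psi .
\]
For $G\subset\SL_3(\CC)$ this is the complex of \cite{IN}, whose dual is computed in \cite{CL,CCL}. The case of a character marking a divisor in \cite[Theorem 1.2]{CCL} has the following extension.

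\begin{proposition}\label{prop:koszul}
If $\psi$ marks a special divisor, then $K_\psi$ has a single homology sheaf. It is a line bundle on an effective Cartier divisor, whose support is the set of clusters with $\psi\kappa^{-1}$ in their socle.
\end{proposition}

\begin{proof}
At a cluster with ideal $I$, the fibre of $K_\psi$ computes the $\psi$-part of $\Tor^S_\bullet(S/I,\CC)$. We claim that this vanishes in degrees $0$ and $1$. The locus where it does not is closed and torus-invariant, so it suffices to consider a fixed point. Choose $w'$ interior to the corresponding cone and lying in a sector, say $U_x$. Degree $0$ is clear, because $\psi$ is nontrivial.

For degree $1$, suppose that $u$ is a minimal monomial generator of $I$ of character $\psi$. Its proper divisors are $w'$-minimal. So $u$ is coprime to the $w'$-minimal monomial of character $\psi$, which is divisible by $x$. Thus $u_1=0$. Take $g,h\in F_\psi(w)$ with supports $\{x,y\}$ and $\{x,z\}$. If $u_2>0$, then minimality of $u/y$ gives $w'(u)\le w'(g)$. If $u_3>0$, then similarly $w'(u)\le w'(h)$. By Lemma \ref{lem:convex} these cannot both hold. So $u$ is a pure power, say of $y$. Then $w(u)\ge w(g)$ and $w'(u)\le w'(g)$ force $u_2\le g_2$. Hence $u$ properly divides $g$, contradicting the $w$-minimality of $g$. The claim follows.

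The kernel of the middle map of $K_\psi$ is therefore a line subbundle, and $K_\psi$ is quasi-isomorphic to the map from $\cR_{\psi\kappa^{-1}}$ to this line bundle. That map is nonzero. It vanishes exactly where $x$, $y$ and $z$ all annihilate the fibre of $\cR_{\psi\kappa^{-1}}$. This locus is nonempty by Proposition \ref{prop:reduced} below.
\end{proof}

\subsection{The case of a non-special divisor}

\begin{proposition}\label{prop:norel}
If $D=D_w$ is compact and $\xi_D\in\Rel$, then $D$ is special.
\end{proposition}

\begin{proof}
For $q\in Q$, let $k(q)\ge0$ be the largest integer with $q-k(q)\delta\in Q$. Then $f_{[q]}(w)=w(q)-k(q)$. So \eqref{eq:rel} and \eqref{eq:ineq} give $\sum_jk(s_j)=\sum_ik(d_i)$.

In type (I) the right-hand side is zero by Lemma \ref{lem:apery}(1). In type (II) it has at most one nonzero term $k(d_i)$, while $k(s_1),k(s_2)\ge k(d_i)$. So it is zero in this case too. Hence every $s_j$ lies in $\Ap$, and Lemma \ref{lem:apery}(2) applies.
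\end{proof}

The following proposition shows that no other relation can take the place of $\xi_D$.

\begin{proposition}\label{prop:area}
If $w$ is not special, then there are real numbers $\lambda_v$, indexed by the primitive vectors $v\in L$, such that
\[
\Area F_q=\sum_v\lambda_v\,\ell_v(F_q)\qquad\text{for all }q\in\Ap .
\]
\end{proposition}

\begin{proof}
Let $v_1,v_2$, or $v_1,v_2,v_3$, be the vectors of the basic ratios. They generate $L$, and in type (II) their sum is zero. So the moves form the edges of a tiling of the plane of each coset of $L$. In type (I) the tiles are translates of the parallelogram \eqref{eq:cellI}. In type (II) they are translates of the two triangles \eqref{eq:cellII}. Call the tiles of these shapes $s_j$-tiles.

The monomials in each of the model tiles have no common factor. So if $F_q$ contains the vertices of an $s_j$-tile, then $s_j\le q$. By Lemma \ref{lem:apery}(2), some $s_j$ is not in $\Ap$. Hence in type (I) no tile lies in any $F_q$ with $q\in\Ap$. In type (II), all tiles lying in such sets are translates of one fixed triangle.

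For each primitive $v\in L$, choose a walk $\gamma_v$ from $v^-$ to $v^+$ along moves between monomials. If $u$ and $u+v$ lie in $F_q$, then $u-v^-\in\NN^3$. So the translate of $\gamma_v$ that starts at $u$ stays in $F_q$. Let $A_v$ be the signed area enclosed by the segment from $v^-$ to $v^+$ followed by the reverse of $\gamma_v$.

Fix $q\in\Ap$. Replace each primitive segment of the anticlockwise boundary of $F_q$ by the corresponding translate of $\gamma_v$. This gives a closed walk $\gamma$ in $F_q$, and
\begin{equation}\label{eq:walk}
\Area F_q=\sum_vA_v\,\ell_v(F_q)+\Area\gamma .
\end{equation}
As a $1$-chain, $\gamma$ is the sum of the boundaries of the tiles, weighted by winding number. A tile with nonzero winding number lies in the convex hull of $\gamma$. Its vertices then have nonnegative exponents, so they lie in $F_q$.

In type (I) it follows that $\Area\gamma=0$, and we take $\lambda_v=A_v$.

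In type (II), let $n$ be the sum of the winding numbers, so that $\Area\gamma=n/2$. The anticlockwise boundary of the permitted triangle has exactly one step parallel to $v_1$. Write it as $\sigma v_1$, where $\sigma=\pm1$ does not depend on $q$. Then the signed number of steps $\pm v_1$ in $\gamma$ is $\sigma n$. It also equals $\sum_vB_v\,\ell_v(F_q)$, where $B_v$ is the signed number of such steps in $\gamma_v$. By \eqref{eq:walk} we can take $\lambda_v=A_v+\sigma B_v/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Special divisors appear on $Y$ by Lemmas \ref{lem:forms} and \ref{lem:apery}(2). Propositions \ref{prop:special} and \ref{prop:norel} give (1), (2) and (4). Proposition \ref{prop:area}, together with \eqref{eq:edges} and \eqref{eq:c2}, gives (3).

For $\xi\in\Rel$, assertions (2) and (3) show that $c_2(\xi)=\sum_D(c_2(\xi)\cdot D)\,c_2(\xi_D)$, where $D$ runs over the special divisors. The classes $c_2(\xi_D)$ are independent by (2).
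\end{proof}

\section{Essential characters}

Let $D=D_w$ be a compact prime divisor of $Y$. By \eqref{eq:order}, its essential characters are the $[q]$ with $q\in\Ap$ and $q+\epsilon_i\notin\Ap$ for all $i$. Since $[p_j]=\psi_j\kappa^{-1}$, equation \eqref{eq:iss} says that these are the characters $[p_j]$.

\subsection{The case of multiplicity one}

\begin{proposition}\label{prop:reduced}
If $\delta\in Q$, then \eqref{eq:iss} holds. In particular, it holds for every special divisor.
\end{proposition}

\begin{proof}
Here $\Ap=Q\setminus(\delta+Q)$. So $q\in Q$ gives an essential character exactly when $q-\delta\notin Q$ and $q-\delta+\epsilon_i\in Q$ for all $i$. By Lemma \ref{lem:frob} this means $q=p_j+\delta$. Each $p_j+\delta$ does lie in $Q$, because $\delta$ is a nonzero element of $Q$.
\end{proof}

\subsection{The case of higher multiplicity}

\begin{proposition}\label{prop:nonreduced}
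If every essential character of $D$ is one of the $[p_j]$, then $\delta\in Q$.
\end{proposition}

\begin{proof}
Put $Q'=Q+\NN\delta$, so that $\Ap=Q'\setminus(\delta+Q')$. If $\delta\notin Q$, then $\delta\le p_j$ for some $j$ by Lemma \ref{lem:frob}, and this $p_j$ lies in $Q'$. It therefore suffices to prove that no $p_j$ lies in $Q'$. We make three observations.

(a) \emph{If $q\in\Ap$ and $r\in Q$ satisfy $q-r\in Q'$, then $r\le q$.} This is immediate from the definition of $\Ap$.

(b) \emph{We have $p_j+k\delta\in Q$ for all $k\ge1$.} Otherwise $p_l-p_j-k\delta\in Q$ for some $l$. Adding $s_j-d_1\in Q$ gives $s_l-d_1-k\delta\in Q$, contrary to Lemma \ref{lem:apery}(1).

(c) \emph{For each $g\in\Lambda\setminus Q'$ there are $j$ and $k\ge0$ with}
\[
p_j-k\delta\notin Q'\qquad\text{and}\qquad p_j-g-k\delta\in Q'.
\]
Indeed, choose $p\in(g+Q')\setminus Q'$ of greatest weight. Then $p+\delta$ and all $p+\epsilon_i$ lie in $Q'$. So $p+\delta\in\Ap$, and its character is essential. By hypothesis $p=p_j-k\delta$ for some $j$ and some $k\in\ZZ$, and (b) gives $k\ge0$.

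\smallskip
\textsc{Type (I)}: Both $d_1$ and $d_2$ lie in $\Ap$. Put $g=p_1-d_2=d_1-\epsilon$. Then $g\notin Q$, so $g\notin Q'$ by (a). In (c) we get $d_2-k\delta\in Q'$, which forces $k=0$. Hence $p_1\notin Q'$.

\smallskip
\textsc{Type (II)}: By cyclic symmetry we may assume $d_2\in\Ap$. The elements $c\epsilon_3=s_1-d_2$ and $a'\epsilon_1=s_2-d_2$ also lie in $\Ap$. No move applies to $z^c$ or to $x^{a'}$, and $F_{d_2}=\{y^{b+b'},z^{c'}x^a\}$. So by (a), none of
\[
g=d_2-\epsilon_2-\epsilon_3,\qquad g'=d_2-\epsilon_1-\epsilon_2,\qquad c\epsilon_3-\epsilon_1,\qquad a'\epsilon_1-\epsilon_3
\]
lies in $Q'$.

Apply (c) to $g$. Since $p_1-g=c\epsilon_3-\epsilon_1$ is not in $Q'$, we have $j=2$. Since $p_2-g=(a'-1)\epsilon_1$ lies in $\Ap$, we have $k=0$. Hence $p_2\notin Q'$. Applying (c) to $g'$, with $p_2-g'=a'\epsilon_1-\epsilon_3$ and $p_1-g'=(c-1)\epsilon_3$, gives $p_1\notin Q'$ in the same way.
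\end{proof}

\subsection{Planes with many essential characters}

\begin{proposition}\label{prop:family}
Let $n\ge3$ and $G=\frac1{n^2}(1,1-n,-n)$. Then $w=\bigl(\frac{n-1}n,\frac{n-1}n,1\bigr)$ defines a divisor $D_w\cong\PP^2$ on $Y$. Its invariant curves are all marked by the character of $x^n$, and it has $2n-3$ essential characters.
\end{proposition}

\begin{proof}
The group is small, because $1$ and $1-n$ are units modulo $n^2$. The vectors $(n,-n,0)$, $(n,0,1-n)$ and $(1,-1,1)$ are invariant and have determinant $n^2$, so they form a basis of $M$. The values of $w$ on them are $0,0,1$. So $w$ is primitive in $N$, and $L$ is generated by the ties $x^n\sim y^n\sim z^{n-1}$.

The monomials
\[
xz,\qquad x^ky^{n-k}\quad(1\le k\le n-1),\qquad y^{n-k}z^k\quad(1\le k\le n)
\]
have the same characters as $y$, $z^{n-1-k}$ and $x^{n-k}$ respectively, and greater weights. So they are not $w$-minimal. Neither are $x^{n+1}\sim xz^{n-1}$ and $y^{n+1}\sim yz^{n-1}$. Hence every $w$-minimal monomial is $x^n$, $y^n$ or one of
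\[
x^ky^l\quad(k+l\le n-1),\qquad\quad y^lz^k\quad(k\ge1,\ k+l\le n-1).
\]
The last display lists $n^2$ monomials, among them $z^{n-1}$. Since $|\Ap|=n^2$, they are all $w$-minimal and have distinct characters.

So the only $F_\chi(w)$ with more than one element is the unimodular triangle $\{x^n,y^n,z^{n-1}\}$. This shows that $w$ spans a ray, that $D_w\cong\PP^2$, and that its curves are marked as claimed. The socle is spanned by the monomials $x^ky^{n-1-k}$ for $1\le k\le n-2$ and $y^{n-1-k}z^k$ for $1\le k\le n-1$. There are $2n-3$ of these.
\end{proof}

Theorem \ref{thm:essential} follows from \eqref{eq:dictionary} and Propositions \ref{prop:reduced}, \ref{prop:nonreduced} and \ref{prop:family}.

\section{Worked examples}\label{sec:examples}

For $G=\frac1r(\alpha_1,\alpha_2,\alpha_3)$ we label characters by residues modulo $r$, giving $x,y,z$ the labels $\alpha_1,\alpha_2,\alpha_3$. For each vector $w$ below, $u\mapsto r\,w(u)$ identifies $\Lambda$ with $\ZZ$ and $\delta$ with $r$.

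\subsection{The group $\frac1{13}(1,3,5)$}
Here $\kappa=9$. Lemma \ref{lem:apery}(1) shows that the following three vectors span rays of $\Sigma$. All have type (I).
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
13w & Q & \text{Basic ratios} & \rho_1,\rho_2 & \psi_1 & \text{Essential characters}\\ \hline
(1,3,5) & \NN & x^3:y,\ \ z:x^2y & 3,\ 5 & 8 & 12\\ \hline
(6,5,4) & \langle4,5,6\rangle & x^2:z^3,\ \ y^2:xz & 2,\ 6 & 8 & 12\\ \hline
(15,6,10) & \langle6,10,15\rangle & x^2:y^5,\ \ z^3:y^5 & 2,\ 2 & 4 & 2,\ 7,\ 11\\ \hline
\end{array}
\]

In the first row $\delta-\epsilon=4\in Q$, so the divisor is special and $\cR_8\cong\cR_3\otimes\cR_5$. No other vector of $N$ in the open octant has coordinate sum at most one. So this is the only special divisor, and $c_2(\Rel)\cong\ZZ$.

In the second row $\delta\in Q$, but $\delta-\epsilon=-2$. So \eqref{eq:iss} holds, as $12+9\equiv8$, while $\cR_8\not\cong\cR_2\otimes\cR_6$. This row also shows that a character marking a special divisor may mark non-special divisors too.

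In the third row $\delta\notin Q$, and
\[
\Ap=\{0,6,10,12,15,16,18,20,21,22,24,27,30\}.
\]
Its maximal elements are $22$, $27$ and $30$, represented by $y^2z$, $xy^2$ and $x^2$. Twisting their characters by $\kappa$ gives $7$, $3$ and $11$. None of these is the marking $4$.

\subsection{The group $\frac1{17}(3,4,5)$}
Take $w=\frac1{17}(3,4,5)$. Then $Q=\langle3,4,5\rangle$ contains $\delta-\epsilon=5$, so $w$ is special. The basic ratios are $x^3:yz$, $y^2:zx$ and $z^2:x^2y$, of type (II), and the marking is $\{13,14\}$. Theorem \ref{thm:main} gives the relation
\[
\cR_{13}\otimes\cR_{14}\cong\cR_8\otimes\cR_9\otimes\cR_{10},
\]
whose second Chern class is dual to $D_w$. As $\kappa=12$, the essential characters of $D_w$ are $1$ and $2$.

\end{document}
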